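\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}

\title{A weight inequality for abelian varieties of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C30, 14K20; Secondary 17B10}

\begin{document}

\begin{abstract}
Abdulali found abelian varieties of type III whose cohomology contains a Hodge structure $M$ for which $M(1)$ is effective and yet is absent from the cohomology of every abelian variety. We give a short proof of his theorem, in which one inequality for weights of orthogonal Lie algebras takes the place of Kuga fiber varieties and Satake's classification. We also determine when $M$ can be found in the degree originally proposed.
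\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a nonzero rational Hodge structure of weight $n$. Its \emph{height} is the least $p$ with $M^{p,n-p}\neq0$, and $M$ is \emph{effective} when the height is nonnegative. The \emph{Tate twist} $M(r)$ is obtained by relabeling type $(p,q)$ as $(p-r,q-r)$. A smooth projective variety $X$ is \emph{dominated} by a class of varieties if each irreducible Hodge substructure of its cohomology, once twisted by its height, occurs in the cohomology of a member $Y$ of the class. By a remark of Grothendieck \cite{Gr}, the general Hodge conjecture for $X$ then reduces to the usual one for the products $X\times Y$.

Many abelian varieties are dominated by abelian varieties (\cite{A97}, \cite{A05}, \cite{A12}), but Abdulali \cite[Theorem~5.5]{A02} proved that some are not. Let $A$ be a simple abelian variety whose endomorphism algebra $D$ is a totally definite quaternion algebra over a totally real field $k$. Put $m=\dim_D H_1(A,\Q)$, and let $T$ be the skewhermitian form of a polarization. His theorem states that if $A$ is general in its PEL-family, $\disc T$ is a square, and $m>4$, then $A$ is not dominated by the class of all abelian varieties. We give a new proof of this statement, for every $k$ (Theorem~\ref{main}).

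The proof in \cite{A02} first excludes the powers of $A$. An arbitrary abelian variety $B$ is then placed in a Kuga fiber variety, which is split by means of primary symplectic representations and Mumford's criterion for Hodge families. Goursat's lemma, Satake's classification \cite{Sa} and a rigidity lemma finally identify the relevant factor of $B$, up to isogeny, with a power of $A$.

We make no attempt to identify $B$. The Lie algebra of the Hodge group of $A$ acts on $H^1(B,\C)$, and we bound the $\ell^1$-norm of a weight of this action. The norm is an integer, and it is at most $m/(m-2)$ because $H^1(B,\C)$ has only two Hodge types. For $m>4$ it is therefore at most $1$, and weights on $H^n(B,\C)$ have norm at most $n$ (Proposition~\ref{bound}). It remains to find a Hodge structure of positive height having a weight whose norm equals its degree. This is done by diagonalizing $T$. Apart from generalities on Hodge groups and PEL-families, only textbook representation theory is used.

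Several ideas are borrowed. The splitting of the middle exterior power as the source of $M$, the counting of weights in the case of powers of $A$, and the passage to $A\times B$ are all in \cite{A02}. The principle that two Hodge types restrict the possible weights underlies the work of Satake \cite{Sa}, Deligne \cite[\S1.3]{De79} and Serre \cite{Se}; our inequality is a direct proof of the one consequence of their classification that is needed. The link between the discriminant and the Galois action on weights is classical \cite{Ti}.

Our Hodge structure lies in degree $m[k:\Q]$, whereas that of \cite{A02} lies in degree $m$. Section~\ref{degree}, which is not needed for the theorem, shows that degree $m$ is possible exactly when $\disc T$ is the square of a totally positive element. This always holds for $k=\Q$, but it can fail for other fields, where the construction in \cite{A02} must consequently be modified.

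\smallskip
\noindent\emph{Notation and conventions.}
The ground field is $\C$, and representations have finite dimension. We write $G(X)$ for the Hodge group of an abelian variety $X$, and $\g(X)$ for its Lie algebra over $\Q$. Two elements of a complex semisimple Lie algebra are \emph{conjugate} if an inner automorphism carries one to the other; they then have the same eigenvalues in every representation.

\section{Hodge groups}

\subsection{The Hodge operator}\label{hodge}
The group $G(X)$ is the smallest $\Q$-subgroup of $GL(H^1(X,\Q))$ whose real points contain the circle defining the Hodge decomposition. It acts on $H^n(X,\Q)=\bigwedge^nH^1(X,\Q)$. The \emph{Hodge operator} $h_X\in\g(X)_\C$ acts on $H^{p,q}(X)$ as multiplication by $p-q$. We use the following standard facts (\cite[\S3]{De82}, \cite[\S2]{Go}).

The group $G(X)$ is connected and reductive. The Hodge substructures of $H^n(X,\Q)$ are its $\g(X)$-submodules, and a linear map between two Hodge substructures, of degrees $n$ and $n-2r$, commutes with $\g(X)$ if and only if it is a morphism of Hodge structures after twisting the source by $r$. Finally, $G(X\times Y)$ is a subgroup of $G(X)\times G(Y)$ which projects onto each factor.

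\subsection{The action on a second abelian variety}

\begin{lemma}\label{action}
Let $A$ and $B$ be abelian varieties. Suppose that $\g:=\g(A)$ is semisimple and that $h_A$ is conjugate to $-h_A$. Then $\g_\C$ acts on $H^1(B,\C)$ in such a way that
\begin{enumerate}
\item[(a)] every conjugate of $h_A$ has its eigenvalues in $\{-1,0,1\}$;
\item[(b)] if a Tate twist of a Hodge substructure $M$ of the cohomology of $A$ occurs in $H^n(B,\Q)$, then $M_\C$ is isomorphic to a $\g_\C$-submodule of $\bigwedge^nH^1(B,\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reductive Lie algebra $\g(A\times B)_\C$ projects onto $\g_\C$. The kernel $\g'$ has a complementary ideal, which we identify with $\g_\C$. Thus $\g_\C$ acts on the cohomology of $A\times B$, extending its action on that of $A$, and (b) follows from \S\ref{hodge}.

Write $h_{A\times B}=h_A+h'$ with $h'\in\g'$. If $x$ is conjugate to $h_A$, then so is $-x$. Since $\g_\C$ commutes with $h'$, both $x+h'$ and $-x+h'$ have the same eigenvalues on $H^1(B,\C)$ as $h_{A\times B}$, namely $\pm1$. These two operators commute, and $x$ is half their difference. This proves (a).
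\end{proof}

\section{Abelian varieties of type III}\label{typeIII}

\subsection{The general member of a PEL-family}\label{pel}
Let $A$ be a simple abelian variety of type III, with $D$, $k$ and $m$ as in the introduction. Let $S$ be the set of embeddings $k\to\R$, and put $d=[k:\Q]$ and $V=H_1(A,\Q)$. A Riemann form can be written $\beta=\Tr_{D/\Q}T$, where $T:V\times V\to D$ is nondegenerate and satisfies
\[
T(av,bw)=aT(v,w)\bar b,\qquad T(w,v)=-\overline{T(v,w)}.
\]
The discriminant $\disc T$ is $(-1)^m$ times the reduced norm of a matrix of $T$. \emph{From now on $m>4$, and $\disc T$ is a square in $k$.}

Let $G$ be the identity component of $\Aut_D(V,T)$, viewed as a group over $\Q$, and let $\g$ be its Lie algebra. Splitting $D$ over $\C$ gives the familiar decompositions \cite{Mu}
\[
\g_\C=\bigoplus_{\alpha\in S}\so(W_\alpha),\qquad
V_\C=\bigoplus_{\alpha\in S}(W_\alpha\oplus W_\alpha),
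\]
where $W_\alpha$ is a quadratic space of dimension $2m$.

The PEL-family of $A$ is parametrized by the complex structures $J\in\g_\R$ for which $\beta(v,Jw)$ is positive definite. These form a single orbit under $G(\R)^0$ \cite[\S2]{Sh}. The span of the orbit is an ideal of $\g_\R$, and it is all of $\g_\R$ because $J$ has a nonzero component in each simple factor. Hence each of the countably many proper rational subalgebras of $\g$ contains $J$ in its real span only along a proper real analytic subset of the orbit. A general member thus has Hodge group $G$.

\emph{We assume that $A$ is general}, so that $\g(A)=\g$. We use $\beta$ to identify the $\g$-modules $V$ and $H^1(A,\Q)$.

\subsection{Sign vectors}\label{signs}
Choose a $T$-orthogonal basis $v_1,\dots,v_m$ of $V$ over $D$. Each $q_j:=T(v_j,v_j)$ is a nonzero pure quaternion, so $a_j:=q_j^2=-\Nrd q_j$ is a totally negative element of $k$. By hypothesis
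\[
a_1\cdots a_m=\disc T=\delta^2\qquad\text{for some }\delta\in k.
\]
In particular \emph{$m$ is even}. Choose $s_{\alpha j}\in\C$ such that
\begin{equation}\label{roots}
s_{\alpha j}^2=\alpha(a_j),\qquad s_{\alpha1}\cdots s_{\alpha m}=\alpha(\delta).
\end{equation}

Let $t_j$ be the $D$-linear map which sends $v_j$ to $q_jv_j$ and kills the other basis vectors. It lies in $\g$ because $q_jq_j+q_j\bar q_j=0$, and $t_j^2=a_j$ on $Dv_j$. Let $t_{\alpha j}$ be its component in $\so(W_\alpha)$, and put
\[
e_{\alpha j}=t_{\alpha j}/s_{\alpha j}.
\]
The decomposition $V=\bigoplus Dv_j$ splits $W_\alpha$ into $m$ orthogonal planes; $e_{\alpha j}$ has eigenvalues $1$ and $-1$ on the $j$th plane and vanishes on the others. So the $e_{\alpha j}$ are the standard basis of a Cartan subalgebra of $\g_\C$. Let $\lambda_{\alpha j}$ be the dual basis. The weights of $W_\alpha$ are the $\pm\lambda_{\alpha j}$, and the coroots are the $\pm e_{\alpha j}\pm e_{\alpha l}$ with $j\ne l$. The Weyl group acts, for each $\alpha$, by permutations and even numbers of sign changes. Weights have real coordinates, and we define the \emph{norm} of a weight $\nu$ by
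\[
\|\nu\|=\sum_{\alpha,j}|\nu(e_{\alpha j})|.
\]

A \emph{sign vector} is an element $z=\sum z_{\alpha j}e_{\alpha j}$ with every $z_{\alpha j}=\pm1$. Its \emph{parity at $\alpha$} is $\prod_jz_{\alpha j}$. We record three facts.
\begin{enumerate}
\item[(i)] Sign vectors with the same parities are conjugate, by the Weyl group. As $m$ is even, $z$ is conjugate to $-z$.
\item[(ii)] Every weight takes an integer value on every sign vector, since pairing off the indices $j$ writes the latter as a sum of coroots.
\item[(iii)] The Hodge operator $h_A$ is conjugate to a sign vector $h_0$. Indeed, it is semisimple, hence conjugate into our Cartan subalgebra, and its eigenvalues on $V_\C$ are $\pm1$.
\end{enumerate}

\subsection{The middle exterior power}\label{middle}
By \cite[Theorem~19.2]{FH},
\[
{\textstyle\bigwedge^m}W_\alpha=U_\alpha^+\oplus U_\alpha^-,
\]
where $U_\alpha^\pm$ is irreducible of highest weight $\lambda_{\alpha1}+\dots+\lambda_{\alpha,m-1}\pm\lambda_{\alpha m}$. The extremal weights of $U_\alpha^\epsilon$ are thus the sums $\sum_j\pm\lambda_{\alpha j}$ in which the product of the signs is $\epsilon$. They have norm $m$.

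The group $\Aut(\C)$ acts on $\g_\C$ and on $H^n(A,\C)$ through the coefficients. Recall that a subspace stable under this action is defined over $\Q$.

\begin{lemma}\label{galois}
Let $\sigma\in\Aut(\C)$, $I\subset S$ and $\epsilon\in\{+,-\}$. If a submodule $U$ of $H^n(A,\C)$ is isomorphic to $\bigotimes_{\alpha\in I}U_\alpha^\epsilon$, then $\sigma(U)$ is isomorphic to $\bigotimes_{\alpha\in I}U_{\sigma\alpha}^\epsilon$.
\end{lemma}

\begin{proof}
As $t_j$ is rational, $\sigma(t_{\alpha j})=t_{\sigma\alpha,j}$. By \eqref{roots}, $\sigma(s_{\alpha j})=c_{\alpha j}s_{\sigma\alpha,j}$ for signs $c_{\alpha j}$ with $\prod_jc_{\alpha j}=1$. Hence $\sigma(e_{\alpha j})=c_{\alpha j}e_{\sigma\alpha,j}$, and the weights of the irreducible module $\sigma(U)$ are obtained from those of $U$ by the substitution $\lambda_{\alpha j}\mapsto c_{\alpha j}\lambda_{\sigma\alpha,j}$. This carries the extremal weights of $U_\alpha^\epsilon$ to those of $U_{\sigma\alpha}^\epsilon$, and extremal weights determine an irreducible module.
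\end{proof}

\section{A Hodge structure which cannot be twisted}

We keep the hypotheses and notation of \S\ref{typeIII}.

\begin{proposition}\label{bound}
Let $M$ be a Hodge substructure of the cohomology of $A$. If a Tate twist of $M$ occurs in $H^n(B,\Q)$ for some abelian variety $B$, then every weight of $M_\C$ has norm at most $n$.
\end{proposition}

\begin{proof}
Lemma~\ref{action} applies, by (i) and (iii). In view of its part (b) and the triangle inequality, it suffices to prove that $\|\nu\|\le1$ for every weight $\nu$ of $H^1(B,\C)$.

Choose a sign vector $z$ with $\nu(z)=\|\nu\|$. By (ii), $\|\nu\|$ is an integer. For each $\alpha$ at which $z$ and $h_0$ have different parities, reverse one sign $z_{\alpha j}$, choosing $j$ so that $|\nu(e_{\alpha j})|$ is least. The resulting sign vector $x$ is conjugate to $h_A$, so part (a) of the lemma gives
\[
1\ \ge\ \nu(x)\ \ge\ \|\nu\|-2\sum_\alpha\min_j|\nu(e_{\alpha j})|\ \ge\ \Bigl(1-\frac2m\Bigr)\|\nu\|.
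\]
Thus $\|\nu\|\le m/(m-2)<2$, and so $\|\nu\|\le1$.
\end{proof}

\begin{theorem}[{Abdulali \cite[Theorem~5.5]{A02}}]\label{main}
Let $A$ be a simple abelian variety of type {\rm III} which is general in its {\rm PEL}-family. Suppose that $\disc T$ is a square and that $m>4$. Then $A$ is not dominated by the class of all abelian varieties.

More precisely, $H^{md}(A,\Q)$ has an irreducible Hodge substructure $M$ such that $M(1)$ is effective, while no $M(r)$ with $r\ge1$ occurs in the cohomology of an abelian variety.
\end{theorem}

\begin{proof}
The irreducible modules $U^+=\bigotimes_{\alpha\in S}U_\alpha^+$ and $U^-=\bigotimes_{\alpha\in S}U_\alpha^-$ are distinct summands of
\[
\bigotimes_{\alpha\in S}{\textstyle\bigwedge^m}W_\alpha\ \subset\ {\textstyle\bigwedge^{md}}V_\C=H^{md}(A,\C).
\]
On $W_\alpha$ the operator $h_A$ has eigenvalues $1$ and $-1$, each $m$ times. Its eigenvalue $md$ on the displayed tensor product is therefore simple. So $md$ fails to be an eigenvalue on at least one of $U^+$ and $U^-$; call that module $U$.

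By Lemma~\ref{galois}, the $U$-isotypic part of $H^{md}(A,\C)$ is defined over $\Q$. Its rational points form a nonzero Hodge substructure. Let $M$ be an irreducible Hodge substructure of it. Then $M_\C$ is a sum of copies of $U$, so $M^{md,0}=0$. By Hodge symmetry $M^{0,md}=0$, and $M$ has height at least $1$.

On the other hand, $M_\C$ has a weight of norm $md$. By Proposition~\ref{bound}, no Tate twist of $M$ occurs in the cohomology of an abelian variety in a degree less than $md$. Since $M(r)$ has weight $md-2r$, the theorem follows.
\end{proof}

\begin{remark}
For $m=4$ the inequality leaves room for the half-spin weights, which have norm $2$. This agrees with the separate treatment of that case in \cite[Theorem~5.3]{A02}.
\end{remark}

\section{The cohomology in degree $m$}\label{degree}

A change of basis multiplies $\disc T$ by the square of a reduced norm, and nonzero reduced norms are totally positive. The condition in the next proposition is therefore independent of the basis. For $m=2$ the same condition appears among Shimura's exceptional cases \cite[Theorem~5]{Sh}.

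\begin{proposition}\label{lowdegree}
Let $A$ be as in Theorem~{\rm\ref{main}}.
\begin{enumerate}
\item[(a)] If $\disc T$ is the square of a totally positive element of $k$, then the conclusion of the theorem holds for some $M\subset H^m(A,\Q)$.
\item[(b)] Otherwise, whenever $M\subset H^m(A,\Q)$ is a Hodge substructure with $M(1)$ effective, $M(1)$ occurs in the cohomology of a power of $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find the parity $\epsilon_\alpha$ of $h_0$ at $\alpha$. The element
\[
J_0=\sum_{\alpha,j}t_{\alpha j}/|s_{\alpha j}|\in\g_\R
\]
has square $-1$. For $v=\sum x_jv_j$ we have $T(v,t_jv)=\Nrd(x_jq_j)$, so $\beta(v,J_0w)$ is positive definite. By \S\ref{pel}, $J_0$ is conjugate to the complex structure of $A$, and hence $h_A$ is conjugate to $\pm iJ_0$. We may thus take for $h_0$ the sign vector $iJ_0$, whose coordinates are $is_{\alpha j}/|s_{\alpha j}|$. Now \eqref{roots} gives
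\[
\epsilon_\alpha=(-1)^{m/2}\sgn\alpha(\delta).
\]
The eigenvalue $m$ of $h_0$ on $\bigwedge^mW_\alpha$ is simple, and is attained on an extremal weight of $U_\alpha^{\epsilon_\alpha}$. So $U_\alpha^\epsilon$ contains an $(m,0)$-form exactly when $\epsilon=\epsilon_\alpha$.

In case (a), all the $\epsilon_\alpha$ have the same value $\epsilon$. The sum of the submodules of $H^m(A,\C)$ isomorphic to some $U_\alpha^{-\epsilon}$ is nonzero and has no $(m,0)$-forms. It is defined over $\Q$ by Lemma~\ref{galois}. Each irreducible Hodge structure in it has a weight of norm $m$, and Proposition~\ref{bound} applies as before.

In case (b), the $\epsilon_\alpha$ take both values. We may assume that $M$ is irreducible. Let $U$ be an irreducible summand of $M_\C$, with highest weight $\nu$. Since $\nu$ is a sum of $m$ weights of $V_\C$, its coordinates are integers and $m-\|\nu\|$ is even and nonnegative.

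Suppose that $\|\nu\|=m$. If for every $\alpha$ some $\nu(e_{\alpha j})$ vanishes, then even sign changes turn $\nu$ into a weight taking the value $m$ on $h_0$. If not, then $U\cong U_\alpha^\epsilon$ for some $\alpha$ and $\epsilon$. By Lemma~\ref{galois}, $M_\C$ then contains a copy of $U_\gamma^\epsilon$ for every $\gamma\in S$, including one with $\epsilon_\gamma=\epsilon$. Either way $M^{m,0}\neq0$, contrary to hypothesis.

Thus $\|\nu\|\le m-2$. Being dominant, $\nu$ is then a sum of weights of the form $\lambda_{\alpha1}+\dots+\lambda_{\alpha c}$, with the lengths $c$ adding up to $\|\nu\|$. These are the highest weights of the modules $\bigwedge^cW_\alpha$, so $U$ occurs in $V_\C^{\otimes\|\nu\|}$. As $V\otimes V$ has a nonzero invariant, $U$ also occurs in $V_\C^{\otimes(m-2)}\subset H^{m-2}(A^{m-2},\C)$. Homomorphisms of modules commute with extension of scalars, so there is a nonzero $\g$-map $M\to H^{m-2}(A^{m-2},\Q)$. It embeds $M(1)$ as a Hodge substructure.
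\end{proof}

\begin{example}
Let $k=\Q(\sqrt2)$, let $D$ be the Hamilton quaternions over $k$, and choose $q\in D$ with $q^2=-1$. On $D^6$ take $T=\diag(\sqrt2\,q,q,q,q,q,q)$. The complex structure $J_0$ shows that the PEL-family is not empty. A general member has Hodge group $G$, whose commutant is $D$, so it is simple of type III. Here $\disc T=2$, and neither square root of $2$ is totally positive. Hence case (b) occurs, in dimension $24$.
\end{example}

\begin{remark}
The proof of \cite[Proposition~5.1]{A02} takes, for each $\alpha$, the summand of $\bigwedge^mW_\alpha$ without $(m,0)$-forms, and treats these summands as Galois conjugates of one another. This is valid precisely in case (a). The assertion in the introduction of \cite{A02} that $M$ can be found in $H^m(A,\Q)$ therefore needs the hypothesis of (a). Theorem~\ref{main} shows that \cite[Theorem~5.5]{A02} itself holds as stated.
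\end{remark}

\begin{thebibliography}{99}

\bibitem{A97} S. Abdulali, Abelian varieties and the general Hodge conjecture, \emph{Compositio Math.} \textbf{109} (1997), 341--355.

\bibitem{A02} S. Abdulali, Hodge structures on abelian varieties of type III, \emph{Ann. of Math.} \textbf{155} (2002), 915--928; arXiv:math/0410024.

\bibitem{A05} S. Abdulali, Hodge structures of CM-type, \emph{J. Ramanujan Math. Soc.} \textbf{20} (2005); arXiv:math/0601052.

\bibitem{A12} S. Abdulali, Tate twists of Hodge structures arising from abelian varieties of type IV, \emph{J. Pure Appl. Algebra} \textbf{216} (2012); arXiv:1203.4857.

\bibitem{De79} P. Deligne, Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques, \emph{Proc. Sympos. Pure Math.} \textbf{33}, Part 2, Amer. Math. Soc., 1979, 247--289.

\bibitem{De82} P. Deligne, Hodge cycles on abelian varieties (notes by J. S. Milne), \emph{Lecture Notes in Math.} \textbf{900}, Springer, 1982, 9--100.

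\bibitem{FH} W. Fulton and J. Harris, \emph{Representation Theory: A First Course}, Grad. Texts in Math. \textbf{129}, Springer, 1991.

\bibitem{Go} B. B. Gordon, A survey of the Hodge conjecture for abelian varieties, Appendix B in J. D. Lewis, \emph{A Survey of the Hodge Conjecture}, 2nd ed., Amer. Math. Soc., 1999; arXiv:alg-geom/9709030.

\bibitem{Gr} A. Grothendieck, Hodge's general conjecture is false for trivial reasons, \emph{Topology} \textbf{8} (1969), 299--303.

\bibitem{Mu} V. K. Murty, Exceptional Hodge classes on certain abelian varieties, \emph{Math. Ann.} \textbf{268} (1984), 197--206.

\bibitem{Sa} I. Satake, Holomorphic imbeddings of symmetric domains into a Siegel space, \emph{Amer. J. Math.} \textbf{87} (1965), 425--461.

\bibitem{Se} J.-P. Serre, Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate, \emph{Ast\'erisque} \textbf{65} (1979), 155--188.

\bibitem{Sh} G. Shimura, On analytic families of polarized abelian varieties and automorphic functions, \emph{Ann. of Math.} \textbf{78} (1963), 149--192.

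\bibitem{Ti} J. Tits, Classification of algebraic semisimple groups, \emph{Proc. Sympos. Pure Math.} \textbf{9}, Amer. Math. Soc., 1966, 33--62.

\end{thebibliography}

\end{document}
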